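\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Jcal}{\mathcal{J}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{\bf Coarse Hamilton cycles of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an asymptotically $4$-connected sequence of finite planar graphs that is not asymptotically hamiltonian. So the coarse version of Tutte's theorem on Hamilton cycles is false, which solves a problem of Georgakopoulos.

A coarse Hamilton cycle has to be both `dense' and `injective'. We show that asymptotically $4$-connected planar graphs always have dense cycles. In our graphs $G$, which have bounded degree, every injective cycle has at most $|G|^{0.93}$ vertices.
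\end{abstract}

\section{Introduction}

Coarse graph theory studies properties of graphs that are invariant under quasi-isometries, and asks which classical theorems remain true for them; see Georgakopoulos and Papasoglu~\cite{GP}. The answers vary. For instance, Menger's theorem has a coarse version for two paths \cite{AHJKW,GP}, but not for three~\cite{NSS}.

\vspace{.3cm}

Recently Georgakopoulos~\cite{G} added connectivity and hamiltonicity to this programme.\footnote{Precise definitions are given in Section~\ref{sec_def}.} Informally, a sequence of graphs is \emph{asymptotically $k$-connected} if fewer than $k$ balls of bounded radius can only cut off parts that stay close to these balls. A cycle is \emph{dense} if it passes within bounded distance of every vertex. It is \emph{injective} if it never comes close to itself again after a long excursion. A sequence is \emph{asymptotically hamiltonian} if its graphs have dense injective cycles at every scale.

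Tutte~\cite{Tutte} proved that $4$-connected planar graphs have Hamilton cycles. Is every asymptotically $4$-connected sequence of finite planar graphs asymptotically hamiltonian? This is \cite[Problem~1.11]{G}, and we answer it in the negative. We also determine which of the two requirements is responsible: dense cycles always exist, whereas all injective cycles may be short.

\vspace{.3cm}

Georgakopoulos~\cite{G} observed that asymptotic $3$-connectivity does not suffice. He takes a $3$-connected cubic planar graph without a Hamilton cycle and replaces each vertex by a large piece of a grid. The resulting graphs do not even have dense cycles.

At connectivity $4$ it is tempting to argue as follows. Partition the graph into connected clusters of bounded diameter, contract them, apply Tutte's theorem and lift the cycle. However, the lifted cycle may run through two neighbouring clusters at very different times. Enlarging the clusters only moves this difficulty to their new boundaries.

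The following picture explains why there need not be any good place for these boundaries. Take a tall binary tree and join every two consecutive leaves by a long path. The first leaf is linked to the last one in two ways: through the root, and along the long paths. These routes are far apart except near their ends, so both count towards the connectivity. But the second route is not injective, since it comes close to itself at every pair of sibling leaves. Taking shortcuts through their parents moves this defect one level up, and repeating this eventually leads to the root. So separators see two routes where injective paths have only one. Binary trees with long paths between their leaves come from the counterexample of Nguyen, Scott and Seymour~\cite{NSS} to the coarse Menger conjecture. There they force distinct paths to be close, while here they force one path to be close to itself.

This graph is far from being asymptotically $4$-connected, as each long path is cut off by its two ends. We shall repair this, within the plane, at the price of a single usable route. That is not enough for a cycle, which has to go in and come back, and we obtain the following.

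\begin{thm}\label{thm_main}
There is an asymptotically $4$-connected sequence $(G_n)_{n\geq 2}$ of finite planar graphs of maximum degree $18$ with the following property. For every $D\in\N$ and all sufficiently large $n$, every $(4,D)$-injective cycle of $G_n$ has at most $|G_n|^{0.93}$ vertices.
\end{thm}

In graphs of bounded degree dense cycles have linear length, so Theorem~\ref{thm_main} solves the problem.

\begin{coro}\label{cor_main}
There is an asymptotically $4$-connected sequence of finite planar graphs that is not asymptotically hamiltonian.
\end{coro}

In contrast to the case of connectivity $3$, density alone can always be achieved. In the terminology of~\cite{G}, the sequences in question are \emph{weakly hamiltonian}.

\begin{thm}\label{thm_dense}
For every asymptotically $4$-connected sequence of finite planar graphs there is some $R\in\N$ such that each of its graphs has an $R$-dense cycle.
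\end{thm}

\vspace{.3cm}

Section~\ref{sec_def} contains the definitions and two elementary lemmas. In Section~\ref{sec_con} we construct the graphs $G_n$, and in Section~\ref{sec_sep} we verify that they are asymptotically $4$-connected. Their injective cycles are analysed in Section~\ref{sec_inj}, which completes the proofs of Theorem~\ref{thm_main} and Corollary~\ref{cor_main}. Theorem~\ref{thm_dense} is proved in Section~\ref{sec_dense}, and we end with some remarks.

\section{Separators and cycles}\label{sec_def}

Our graph-theoretic terminology is that of~\cite{Diestel}, and the coarse notions below are taken from~\cite{G}. Let $G$ be a connected graph. Unless we say otherwise, distances and diameters of vertex sets and of subgraphs are measured in~$G$. By $B_r(S)$ we denote the set of vertices at distance at most $r$ from~$S$.

A vertex set is \emph{$(k,d)$-bounded} if it is a union of at most $k$ sets of diameter at most~$d$. The graph $G$ is \emph{$(k,d,D)$-inseparable} if for every $(k-1,d)$-bounded set $S$ all but at most one of the components of $G-S$ lie in $B_D(S)$. A sequence of connected graphs is \emph{asymptotically $k$-connected} if for every $d\in\N$ there is some $D\in\N$ such that all its graphs are $(k,d,D)$-inseparable.

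As in~\cite{G}, a single vertex counts as a \emph{trivial} cycle. A cycle $C$ of $G$ is \emph{$R$-dense} if $B_R(V(C))=V(G)$. It is \emph{$(d,D)$-injective} if for any two of its vertices at distance at most~$d$, one of the two paths between them on $C$ has diameter at most~$D$. A sequence of finite graphs is \emph{asymptotically hamiltonian} if for every $d\in\N$ there are $D,R\in\N$ such that each of its graphs has an $R$-dense $(d,D)$-injective cycle.

\begin{lemma}\label{lem_grid}
Let $\Gamma$ be the $L\times L$ grid and let $S$ be a set of at most $q<L$ of its vertices. Then the rows that avoid $S$ lie in a single component of $\Gamma-S$, and this component contains every vertex at distance more than $q$ from~$S$.
\end{lemma}

\begin{proof}
Some row and some column avoid $S$, and this column meets all rows. This shows the first assertion. If $v$ has distance more than $q$ from~$S$, choose $q+1$ consecutive vertices in the column of $v$ that include~$v$. They avoid $S$ and lie in distinct rows, and one of these rows avoids~$S$.
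\end{proof}

We call this component the \emph{main component} of $\Gamma-S$.

Let $T_n$ be the complete binary tree of height~$n$, with its leaves numbered $1,\dots,2^n$ from left to right. The \emph{depth} of a vertex is its distance from the root. We identify each vertex with the interval formed by the numbers of the leaves below it. Any two of these intervals are nested or disjoint.

\begin{lemma}\label{lem_cover}
Let $\Jcal$ be a set of vertices of $T_n$ of depth at least $2$ whose union is $\{1,\dots,2^n\}$. Then $\Jcal$ has three distinct elements whose pairwise distances in $T_n$ are at most~$4$.
\end{lemma}

\begin{proof}
Passing to the inclusion-maximal elements, we may assume that $\Jcal$ is a partition. Let $J\in\Jcal$ have maximum depth and let $M$ be its grandparent. As $M$ properly contains~$J$, every element of $\Jcal$ that meets $M$ is a proper subset of~$M$. By the choice of~$J$, it is a child or a grandchild of~$M$. These elements cover~$M$, each has size at most $|M|/2$, and $J$ has size $|M|/4$. So there are at least three of them.
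\end{proof}

\section{Fans and units}\label{sec_con}

Let $n\geq 2$ and $N:=2^n$. We first construct a planar graph $H_n$ with an independent set of special vertices, called \emph{hubs}. Afterwards we replace the hubs by grids.

A \emph{fan} is the following graph, see Figure~\ref{fig_fan}. Take two disjoint copies $T^1$ and $T^2$ of~$T_n$, and let $u^j_1,\dots,u^j_N$ be the leaves of~$T^j$. Add hubs $x_0,\dots,x_N$ and further vertices $g_1,\dots,g_N$, the \emph{gates}. For each $i\in\{1,\dots,N\}$, join each of $u^1_i$, $u^2_i$ and $g_i$ to both $x_{i-1}$ and~$x_i$. Finally, join $x_0$ to the two roots. We call $x_0$ the \emph{tip} and $x_N$ the \emph{base} of the fan. As in the figure, a fan can be drawn in the plane with its base and its two roots on the outer face.

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.3pt},
hub/.style={rectangle,draw,fill=white,inner sep=2.5pt}]
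\draw (0,0)--(8,0);
\foreach \s in {1,-1}{
  \foreach \x in {1,3,5,7}{
    \draw (\x-1,0)--(\x,0.8*\s)--(\x+1,0);
    \node[d\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Jcal}{\mathcal{J}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{\bf Coarse Hamilton cycles of planar graphs}
\author{}
\maketitle

\begin{abstract}
We construct an asymptotically $4$-connected sequence of finite planar graphs that is not asymptotically hamiltonian. So the coarse version of Tutte's theorem on Hamilton cycles is false, which solves a problem of Georgakopoulos.

A coarse Hamilton cycle has to be both `dense' and `injective'. We show that asymptotically $4$-connected planar graphs always have dense cycles. In our graphs $G$, which have bounded degree, every injective cycle has at most $|G|^{0.93}$ vertices.
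\end{abstract}

\section{Introduction}

Coarse graph theory studies properties of graphs that are invariant under quasi-isometries, and asks which classical theorems remain true for them; see Georgakopoulos and Papasoglu~\cite{GP}. The answers vary. For instance, Menger's theorem has a coarse version for two paths \cite{AHJKW,GP}, but not for three~\cite{NSS}.

\vspace{.3cm}

Recently Georgakopoulos~\cite{G} added connectivity and hamiltonicity to this programme.\footnote{Precise definitions are given in Section~\ref{sec_def}.} Informally, a sequence of graphs is \emph{asymptotically $k$-connected} if fewer than $k$ balls of bounded radius can only cut off parts that stay close to these balls. A cycle is \emph{dense} if it passes within bounded distance of every vertex. It is \emph{injective} if it never comes close to itself again after a long excursion. A sequence is \emph{asymptotically hamiltonian} if its graphs have dense injective cycles at every scale.

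Tutte~\cite{Tutte} proved that $4$-connected planar graphs have Hamilton cycles. Is every asymptotically $4$-connected sequence of finite planar graphs asymptotically hamiltonian? This is \cite[Problem~1.11]{G}, and we answer it in the negative. We also determine which of the two requirements is responsible: dense cycles always exist, whereas all injective cycles may be short.

\vspace{.3cm}

Georgakopoulos~\cite{G} observed that asymptotic $3$-connectivity does not suffice. He takes a $3$-connected cubic planar graph without a Hamilton cycle and replaces each vertex by a large piece of a grid. The resulting graphs do not even have dense cycles.

At connectivity $4$ it is tempting to argue as follows. Partition the graph into connected clusters of bounded diameter, contract them, apply Tutte's theorem and lift the cycle. However, the lifted cycle may run through two neighbouring clusters at very different times. Enlarging the clusters only moves this difficulty to their new boundaries.

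The following picture explains why there need not be any good place for these boundaries. Take a tall binary tree and join every two consecutive leaves by a long path. The first leaf is linked to the last one in two ways: through the root, and along the long paths. These routes are far apart except near their ends, so both count towards the connectivity. But the second route is not injective, since it comes close to itself at every pair of sibling leaves. Taking shortcuts through their parents moves this defect one level up, and repeating this eventually leads to the root. So separators see two routes where injective paths have only one. The idea of using binary trees with long paths between their leaves comes from the counterexample of Nguyen, Scott and Seymour~\cite{NSS} to the coarse Menger conjecture. There they force distinct paths to be close, while here they force one path to be close to itself.

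This graph is far from being asymptotically $4$-connected, as each long path is cut off by its two ends. We shall repair this, within the plane, at the price of a single usable route. That is not enough for a cycle, which has to go in and come back, and we obtain the following.

\begin{thm}\label{thm_main}
There is an asymptotically $4$-connected sequence $(G_n)_{n\geq 2}$ of finite planar graphs of maximum degree $18$ with the following property. For every $D\in\N$ and all sufficiently large $n$, every $(4,D)$-injective cycle of $G_n$ has at most $|G_n|^{0.93}$ vertices.
\end{thm}

In graphs of bounded degree dense cycles have linear length, so Theorem~\ref{thm_main} solves the problem.

\begin{coro}\label{cor_main}
There is an asymptotically $4$-connected sequence of finite planar graphs that is not asymptotically hamiltonian.
\end{coro}

In contrast to the case of connectivity $3$, density alone can always be achieved. In the terminology of~\cite{G}, the sequences in question are \emph{weakly hamiltonian}.

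\begin{thm}\label{thm_dense}
For every asymptotically $4$-connected sequence of finite planar graphs there is some $R\in\N$ such that each of its graphs has an $R$-dense cycle.
\end{thm}

\vspace{.3cm}

Section~\ref{sec_def} contains the definitions and two elementary lemmas. In Section~\ref{sec_con} we construct the graphs $G_n$, and in Section~\ref{sec_sep} we verify that they are asymptotically $4$-connected. Their injective cycles are analysed in Section~\ref{sec_inj}, which completes the proofs of Theorem~\ref{thm_main} and Corollary~\ref{cor_main}. Theorem~\ref{thm_dense} is proved in Section~\ref{sec_dense}, and we end with some remarks.

\section{Separators and cycles}\label{sec_def}

Our graph-theoretic terminology is that of~\cite{Diestel}, and the coarse notions below are taken from~\cite{G}. Let $G$ be a connected graph. Unless we say otherwise, distances and diameters of vertex sets and of subgraphs are measured in~$G$. By $B_r(S)$ we denote the set of vertices at distance at most $r$ from~$S$.

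A vertex set is \emph{$(k,d)$-bounded} if it is a union of at most $k$ sets of diameter at most~$d$. The graph $G$ is \emph{$(k,d,D)$-inseparable} if for every $(k-1,d)$-bounded set $S$ all but at most one of the components of $G-S$ lie in $B_D(S)$. A sequence of connected graphs is \emph{asymptotically $k$-connected} if for every $d\in\N$ there is some $D\in\N$ such that all its graphs are $(k,d,D)$-inseparable.

As in~\cite{G}, a single vertex counts as a \emph{trivial} cycle. A cycle $C$ of $G$ is \emph{$R$-dense} if $B_R(V(C))=V(G)$. It is \emph{$(d,D)$-injective} if for any two of its vertices at distance at most~$d$, one of the two paths between them on $C$ has diameter at most~$D$. A sequence of finite graphs is \emph{asymptotically hamiltonian} if for every $d\in\N$ there are $D,R\in\N$ such that each of its graphs has an $R$-dense $(d,D)$-injective cycle.

\begin{lemma}\label{lem_grid}
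Let $\Gamma$ be the $L\times L$ grid and let $S$ be a set of at most $q<L$ of its vertices. Then the rows that avoid $S$ lie in a single component of $\Gamma-S$, and this component contains every vertex at distance more than $q$ from~$S$.
\end{lemma}

\begin{proof}
Some row and some column avoid $S$, and this column meets all rows. This shows the first assertion. If $v$ has distance more than $q$ from~$S$, choose $q+1$ consecutive vertices in the column of $v$ that include~$v$. They avoid $S$ and lie in distinct rows, and one of these rows avoids~$S$.
\end{proof}

We call this component the \emph{main component} of $\Gamma-S$.

Let $T_n$ be the complete binary tree of height~$n$, with its leaves numbered $1,\dots,2^n$ from left to right. The \emph{depth} of a vertex is its distance from the root. We identify each vertex with the interval formed by the numbers of the leaves below it. Any two of these intervals are nested or disjoint.

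\begin{lemma}\label{lem_cover}
Let $\Jcal$ be a set of vertices of $T_n$ of depth at least $2$ whose union is $\{1,\dots,2^n\}$. Then $\Jcal$ has three distinct elements whose pairwise distances in $T_n$ are at most~$4$.
\end{lemma}

\begin{proof}
Passing to the inclusion-maximal elements, we may assume that $\Jcal$ is a partition. Let $J\in\Jcal$ have maximum depth and let $M$ be its grandparent. As $M$ properly contains~$J$, every element of $\Jcal$ that meets $M$ is a proper subset of~$M$. By the choice of~$J$, it is a child or a grandchild of~$M$. These elements cover~$M$, each has size at most $|M|/2$, and $J$ has size $|M|/4$. So there are at least three of them.
\end{proof}

\section{Fans and units}\label{sec_con}

Let $n\geq 2$ and $N:=2^n$. We first construct a planar graph $H_n$ with an independent set of special vertices, called \emph{hubs}. Afterwards we replace the hubs by grids.

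A \emph{fan} is the following graph, see Figure~\ref{fig_fan}. Take two disjoint copies $T^1$ and $T^2$ of~$T_n$, and let $u^j_1,\dots,u^j_N$ be the leaves of~$T^j$. Add hubs $x_0,\dots,x_N$ and further vertices $g_1,\dots,g_N$, the \emph{gates}. For each $i\in\{1,\dots,N\}$, join each of $u^1_i$, $u^2_i$ and $g_i$ to both $x_{i-1}$ and~$x_i$. Finally, join $x_0$ to the two roots. We call $x_0$ the \emph{tip} and $x_N$ the \emph{base} of the fan. As in the figure, a fan can be drawn in the plane with its base and its two roots on the outer face.

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.3pt},
hub/.style={rectangle,draw,fill=white,inner sep=2.5pt}]
\draw (0,0)--(8,0);
\foreach \s in {1,-1}{
  \foreach \x in {1,3,5,7}{
    \draw (\x-1,0)--(\x,0.8*\s)--(\x+1,0);
    \node[dot] at (\x,0.8*\s) {};
  }
  \foreach \x in {2,6}{
    \draw (\x-1,0.8*\s)--(\x,1.6*\s)--(\x+1,0.8*\s);
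    \draw (\x,1.6*\s)--(4,2.4*\s);
    \node[dot] at (\x,1.6*\s) {};
  }
  \node[dot] at (4,2.4*\s) {};
}
\draw (0,0) to[out=100,in=180] (4,2.4);
\draw (0,0) to[out=-100,in=180] (4,-2.4);
\foreach \x in {1,3,5,7}{\node[dot] at (\x,0) {};}
\foreach \i in {0,1,2,3,4}{\node[hub] at (2*\i,0) {$x_{\i}$};}
\node at (6.7,1.9) {$T^1$};
\node at (6.7,-1.9) {$T^2$};
\end{tikzpicture}
\caption{The fan for $n=2$. The gates are the dots on the horizontal line. An injective cycle that stays away from the roots cannot travel from the base to the tip and back.}\label{fig_fan}
\end{figure}

Next we draw $K_{2,3}$ on the sphere, with vertex classes $\{a,b\}$ and $\{c_1,c_2,c_3\}$. These five vertices are the \emph{poles}. There are three faces, each bounded by a $4$-cycle. We place a hub $y_f$ in each face~$f$, which divides $f$ into four triangles $zz'y_f$, one for each edge $zz'$ on its boundary. In each triangle we draw a fan with roots $z$ and $z'$ and base~$y_f$. Then we delete the edges of~$K_{2,3}$. The resulting planar graph is a \emph{unit}. It is the edge-disjoint union of twelve fans, and it has five poles, three bases and twelve tips. Each pole is adjacent to two tips in every face of $K_{2,3}$ incident with it.

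Let $\Lambda$ be the rooted tree of height $n^2$ in which every node at distance less than $n^2$ from the root has twelve children. Take a unit $U_t$ for each node $t$ of~$\Lambda$. Whenever $t$ has children, match them with the twelve tips of~$U_t$, and identify the tip matched to the child $t'$ with one base of~$U_{t'}$. Let $H_n$ be the resulting graph. It is planar, as it arises from planar graphs by identifying single vertices in a tree-like way. Within a unit, tips have degree~$5$, bases have degree~$12$ and all other hubs have degree~$6$. So every hub of $H_n$ has degree at most~$17$.

Fix a plane drawing of~$H_n$. We obtain $G_n$ by replacing each hub $x$ by a $40n\times 40n$ grid~$\Gamma_x$. The edges at $x$ are attached, in their cyclic order, to distinct vertices of the top row of $\Gamma_x$ whose columns are pairwise at least $2n$ apart. These vertices are the \emph{ports} of~$\Gamma_x$. Then $G_n$ is connected and planar. Its maximum degree is~$18$, attained at the poles $a$ and~$b$. We identify the edges of $H_n$ with the corresponding edges of~$G_n$.

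Let $F$ be the graph obtained from $G_n$ by deleting all grids, or equivalently from $H_n$ by deleting all hubs. It is a forest. Each of its components is either a single gate or the union of the binary trees rooted at one pole. In particular, each component of $F$ lies in a single unit and contains at most one pole. Every port has exactly one neighbour outside its grid, and this neighbour lies in~$F$.

\begin{lemma}\label{lem_far}
The following statements hold in $G_n$.
\begin{enumerate}[\rm (i)]
\item Every path that has both ends in $F$ but is not contained in $F$ has a vertex at distance more than $n$ from~$F$.
\item Every subset of $V(F)$ of diameter at most $n$ lies in a single component of~$F$, and the distances between its vertices are the same in $F$ and in~$G_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path as in (i) enters some grid through a port $p$ and leaves it through a port~$p'$. We have $p\neq p'$, since $p$ has only one neighbour in~$F$. So the path contains a vertex of this grid whose column is exactly $n$ away from that of~$p$. Within the grid this vertex has distance at least $n$ from every port. Hence it has distance more than $n$ from~$F$.

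By (i), every path of length at most $n$ between two vertices of $F$ lies in~$F$. This implies~(ii).
\end{proof}

\section{Small separators}\label{sec_sep}

We first show that three small sets cannot separate the hubs from each other, and then transfer this to~$G_n$.

\begin{lemma}\label{lem_hubs}
Let $Z=Z_1\cup Z_2\cup Z_3$, where each $Z_j$ is a subset of $V(F)$ of diameter less than $n$ in~$G_n$. Then all hubs lie in the same component of $H_n-Z$.
\end{lemma}

\begin{proof}
The units of adjacent nodes of $\Lambda$ share a hub, and $Z$ contains no hubs. So it suffices to show that the hubs of any one unit $U$ lie in the same component of $U-Z$. By Lemma~\ref{lem_far}\,(ii), each $Z_j$ lies in a single component of~$F$. We call an index $i$ of a fan \emph{blocked} if $u^1_i,u^2_i,g_i\in Z$.

First assume that no fan of $U$ has a blocked index. Then in $U-Z$ every hub is connected to the base of its fan. So every pole outside $Z$ is connected to the bases $y_f$ of all faces $f$ of $K_{2,3}$ incident with it. At most three poles lie in~$Z$. If $a$ or $b$ does not, it is connected to all three bases. Otherwise at least two of $c_1,c_2,c_3$ lie outside~$Z$. They are incident with two different pairs of faces, so again the three bases are connected.

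Now assume that the index $i$ of a fan $\Phi$ of $U$ is blocked. The vertices $u^1_i$, $u^2_i$ and $g_i$ lie in three distinct components of~$F$, so each $Z_j$ contains one of them. The leaves of $T^1$ and $T^2$ have distance $n$ in $F$ from the respective roots. By Lemma~\ref{lem_far}\,(ii), it follows that $Z$ contains no pole, and no gate other than~$g_i$.

Hence, in each of the other eleven fans, the gates connect all hubs to the base. In each face, the pole $a$ is adjacent to the tip of one of these fans, so all their hubs lie in one component of $U-Z$. This component also contains all poles, as each pole is adjacent to the tip of a fan other than~$\Phi$. Finally, the hubs $x_i,\dots,x_N$ of $\Phi$ are connected to its base, and the hubs $x_0,\dots,x_{i-1}$ are connected to its tip, which is adjacent to a pole.
\end{proof}

\begin{prop}\label{prop_conn}
The sequence $(G_n)_{n\geq 2}$ is asymptotically $4$-connected.
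\end{prop}

\begin{proof}
Let $d\in\N$ and set
\[
q:=3\cdot 18^{d+1},\qquad r:=d+2q+2,\qquad q':=3\cdot 18^{r+1},\qquad D:=q+q'+1.
\]
We show that $G_n$ is $(4,d,D)$-inseparable for all $n>r$. This suffices, since we can afterwards increase $D$ to exceed the diameters of the finitely many remaining graphs.

Let $S$ be a $(3,d)$-bounded set in~$G_n$. The set $Z:=B_{q+1}(S)\cap V(F)$ is $(3,r)$-bounded. Since $G_n$ has maximum degree~$18$, we have $|S|\leq q<40n$ and $|Z|\leq q'$.

For each hub $x$, let $\Gamma_x^*$ be the main component of $\Gamma_x-S$. By Lemma~\ref{lem_grid}, it contains all vertices of $\Gamma_x$ that have distance more than $q$ from~$S$. In particular, it contains every port of $\Gamma_x$ whose neighbour in $F$ is not in~$Z$. So Lemma~\ref{lem_hubs} implies that all the graphs $\Gamma_x^*$ lie in one component $K$ of $G_n-S$. Moreover, $K$ contains every vertex of $F-Z$ that has a neighbour in a grid.

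It remains to show that every vertex $v\notin B_D(S)$ lies in~$K$. We have just seen this if $v$ lies in a grid or is a gate. So assume that $v$ lies in one of the binary trees of a fan. Note that $v$ has distance more than $q'$ from~$Z$.

We claim that some path from $v$ down to a leaf avoids~$Z$. This is clear if the leaves below $v$ are at most $q'$ levels away. Otherwise $v$ has $2^{q'}>|Z|$ descendants exactly $q'$ levels below it. The paths from $v$ to these descendants avoid~$Z$. The subtrees rooted at them are disjoint, so one of these subtrees avoids~$Z$. This proves the claim. Since every leaf has a neighbour in a grid, we conclude that $v\in K$.
\end{proof}

\section{Injective cycles}\label{sec_inj}

For the next two lemmas, let $n\geq D$ and let $C$ be a non-trivial $(4,D)$-injective cycle of~$G_n$. As $F$ is a forest, $C$ is not contained in~$F$. The components of $C\cap F$ are paths, which we call the \emph{segments} of~$C$. Exactly two edges of $C$ leave each segment; these are its \emph{exits}. Each exit ends in a grid, and lies in exactly one fan. If the exits of a segment end in $\Gamma_x$ and~$\Gamma_y$, we say that the segment \emph{links} the hubs $x$ and~$y$.

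\begin{lemma}\label{lem_segments}
Distinct segments have distance more than $4$.
\end{lemma}

\begin{proof}
Let $v$ and $w$ lie in distinct segments. Neither of the two $v$--$w$ paths on $C$ is contained in~$F$. By Lemma~\ref{lem_far}\,(i), both have diameter more than $n\geq D$. As $C$ is $(4,D)$-injective, $v$ and $w$ have distance more than~$4$.
\end{proof}

The next lemma is the heart of the proof. To visit the tip of a fan, the cycle has to use one of its poles or a neighbour of such a pole, and there are too few poles to do this for all fans.

\begin{lemma}\label{lem_ten}
For every node $t$ of $\Lambda$, the cycle $C$ meets the grids of at most ten tips of~$U_t$.
\end{lemma}

\begin{proof}
We call a segment \emph{high} if it contains a pole of $U_t$ or a neighbour in $F$ of such a pole. By Lemma~\ref{lem_segments} there are at most five high segments, one for each pole. Together they have at most ten exits. So at least two of the twelve fans of $U_t$ contain no exit of a high segment. Let $\Phi$ be any such fan, with notation as in Section~\ref{sec_con}. It suffices to show the following.
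\begin{equation}\tag{$*$}\label{star}
\begin{minipage}[c]{0.85\textwidth}\em
If $C$ meets $\Gamma_{x_0}$, then it meets the grid of no other tip of $U_t$.
\end{minipage}
\end{equation}
Indeed, (\ref{star}) implies that $C$ either meets the grid of only one tip of~$U_t$, or misses the grids of at least two.

Let $P$ be a segment with an exit in~$\Phi$. Then $P$ contains a vertex of~$\Phi$ and is not high. If $P$ is not a gate, it therefore lies in $T^1$ or in~$T^2$, and all its vertices have depth at least~$2$ there. In this case we call $P$ a \emph{tree segment}, and we call its vertex of least depth its \emph{top}. The ends of a tree segment have neighbours in grids, so they are leaves. In either case, both exits of $P$ lie in~$\Phi$.

Suppose that (\ref{star}) fails, and let $i\in\{1,\dots,N\}$. We show that $i$ lies in the top of some tree segment, viewed as an interval.

Let $A$ consist of $x_0,\dots,x_{i-1}$ and of the hubs of all units \emph{behind}~$x_0$. By this we mean the units indexed by the child of $t$ matched to $x_0$ and by its descendants; there are none if $t$ has no children. The only tip of $U_t$ in $A$ is~$x_0$. So $C$ visits both a grid of a hub in $A$ and a grid of a hub outside~$A$. As $C$ is a cycle, at least two segments link a hub in $A$ to a hub outside~$A$.

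Consider the exit of such a segment that ends at a hub in~$A$. It lies in $\Phi$ or in a unit behind~$x_0$. The latter is impossible, since the whole segment would then lie in that unit and link two hubs in~$A$. So the segment is a gate of $\Phi$ or a tree segment, and it links hubs $x_\alpha$ and $x_\beta$ with $\alpha<i\leq\beta$.

The only gate that does so is~$g_i$. Hence one of the two segments is a tree segment, in $T^j$ say. Let $u^j_k$ and $u^j_\ell$ be its ends, adjacent in $H_n$ to $x_\alpha$ and $x_\beta$, respectively. Then
\[
k\leq\alpha+1\leq i\leq\beta\leq\ell .
\]
The top of this segment is an interval containing $k$ and~$\ell$, so it contains~$i$, as desired.

Thus the tops of the tree segments, viewed as vertices of~$T_n$, satisfy the assumption of Lemma~\ref{lem_cover}. Of the three distinct vertices provided by that lemma, two are tops in the same tree~$T^j$. They belong to distinct segments and have distance at most~$4$. This contradicts Lemma~\ref{lem_segments} and proves~(\ref{star}).
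\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Proposition~\ref{prop_conn} it remains to bound the length of a $(4,D)$-injective cycle $C$ of~$G_n$. We may assume that $C$ is non-trivial and that $n\geq D$.

For a node $t$ of $\Lambda$, let $W_t$ be the vertex set of $G_n$ obtained from $V(U_t)$ by replacing each hub by the vertices of its grid. A unit has $12N+3$ hubs and at most $60N$ other vertices. Hence
\[
|W_t|\leq 1600n^2(12N+3)+60N=2^{O(n)}.
\]

Let $t'$ be a child of $t$ and let $x$ be the hub shared by $U_t$ and~$U_{t'}$. Then $\Gamma_x$ is contained in both $W_t$ and~$W_{t'}$. It separates the sets $W_s$ with $s$ in the subtree rooted at $t'$ from all the other sets~$W_s$. So the nodes $t$ for which $C$ meets $W_t$ form a subtree of~$\Lambda$, and if this subtree contains the edge $tt'$, then $C$ meets~$\Gamma_x$. By Lemma~\ref{lem_ten}, each node has at most ten children in this subtree. The subtree thus has at most $1+10+\dots+10^{n^2}$ nodes, and therefore
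\[
|C|\leq 10^{n^2}\cdot 2^{O(n)}.
\]
On the other hand $|G_n|\geq|\Lambda|\geq 12^{n^2}$. Since $12^{0.93}>10$, we have $|C|\leq|G_n|^{0.93}$ for all sufficiently large~$n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
Every $R$-dense cycle of $G_n$ has at least $|G_n|/18^{R+1}$ vertices. So by Theorem~\ref{thm_main}, for any $D$ and $R$, only finitely many of the graphs $G_n$ have an $R$-dense $(4,D)$-injective cycle.
\end{proof}

\section{Dense cycles}\label{sec_dense}

For Theorem~\ref{thm_dense} we need the following part of a theorem of Sanders~\cite{Sanders}, which extends results of Tutte~\cite{Tutte} and Thomassen~\cite{Thomassen}.

\begin{thm}[Sanders~\cite{Sanders}]\label{thm_sanders}
Let $B$ be a finite $2$-connected plane graph, let $x$ and $y$ be distinct vertices, and let $e\neq xy$ be an edge on the boundary of the outer face. Then $B$ has an $x$--$y$ path $P$ through $e$ such that every component of $B-P$ has at most three neighbours on~$P$.\qed
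\end{thm}

Theorem~\ref{thm_dense} is immediate from the next proposition, which only uses separators consisting of at most three vertices.

\begin{prop}
Every finite connected $(4,0,D)$-inseparable planar graph $G$ has an $(8D+3)$-dense cycle.
\end{prop}

\begin{proof}
First assume that every block of $G$ has diameter at most $6D+2$. We show that $G$ has diameter at most $8D+3$, so that any trivial cycle will do. Suppose that $v_0\dots v_m$ is a shortest $v_0$--$v_m$ path with $m\geq 8D+4$. Let $v_j$ be its last vertex in the block containing the edge $v_Dv_{D+1}$. Then $D+1\leq j\leq 7D+2$. So $v_j$ is a cut vertex that separates $v_0$ from $v_m$ and has distance more than $D$ from both. This contradicts inseparability.

Now let $B$ be a block with two vertices $x$ and $w$ at distance more than $6D+2$. Then $B$ is $2$-connected. Choose an edge $xy$ of $B$ and an edge $e$ of $B$ at~$w$; these edges are distinct. Draw $B$ with $e$ on the outer face, and let $P$ be a path as in Theorem~\ref{thm_sanders}. Then $C:=P+xy$ is a cycle through $x$ and~$w$. We show that $C$ is $D$-dense.

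Let $K$ be a component of $G-C$ and let $S$ be its neighbourhood. Every path between two vertices of $B$ lies in~$B$. So if $K$ misses $B$, then $|S|=1$. If $K$ meets $B$, then $K\cap B$ is a component of $B-P$ whose neighbourhood in $B$ is~$S$. In both cases $|S|\leq 3$.

A connected subgraph contained in three balls of radius $D$ has diameter at most $6D+2$. Hence $C$ has a vertex outside $B_D(S)$. This vertex lies in a component of $G-S$ other than~$K$. As $K$ is a component of $G-S$ too, inseparability yields $V(K)\subseteq B_D(S)\subseteq B_D(V(C))$.
\end{proof}

\section{Concluding remarks}

We close with a strengthening of Corollary~\ref{cor_main}, a question that it leaves open, and an observation on a related problem.

\begin{remark}
Corollary~\ref{cor_main} holds for graphs of maximum degree~$3$. Indeed, replace every vertex of $G_n$ of degree $j\geq 4$ by a cycle of length~$j$, and attach its edges to this cycle in their cyclic order. The new graph is planar, and it is quasi-isometric to $G_n$ with constants independent of~$n$. Both asymptotic $4$-connectivity and asymptotic hamiltonicity are invariant under such quasi-isometries~\cite[Sections 1.1 and 1.2]{G}.
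\end{remark}

\begin{remark}
The sequence $(G_n)$ is not asymptotically $5$-connected: in any fan, the four sets $\{u^1_1,u^1_2\}$, $\{u^2_1,u^2_2\}$, $\{g_1\}$ and $\{g_2\}$ cut off the grid~$\Gamma_{x_1}$. Adding further gates between consecutive hubs raises the connectivity, but it also lets a cycle reach the tip and return through gates alone. We do not know whether there is some $k\geq 5$ such that all asymptotically $k$-connected sequences of finite planar graphs are asymptotically hamiltonian.
\end{remark}

\begin{remark}
A graph has an \emph{asymptotic spanning tree} if for every $d$ there are $D,R$ and an $R$-dense subtree in which any two vertices at distance at most $d$ in the graph are joined by a path of diameter at most~$D$. It is asked in \cite[Section~1.7]{G} whether every Cayley graph of a finitely generated group has one. The standard Cayley graph $G$ of $\Z^2*\Z$ does not. Deleting any vertex of $G$ leaves at least two infinite components, so every $R$-dense subtree is spanning. For $d=1$, adjacent vertices of $G$ would be joined in this tree by paths of bounded diameter, and hence of bounded length. Then $G$ would be quasi-isometric to a tree, although it contains an isometric copy of~$\Z^2$.
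\end{remark}

{\bf Further related work.}
Replacing vertices by grids with distant ports is a device from the examples in~\cite{G}. The comparison of twelve fans with five poles in Lemma~\ref{lem_ten} is a toughness argument in the sense of Chv\'atal~\cite{Chvatal}. Iterating a non-hamiltonian configuration to make all cycles short is classical as well; Moon and Moser~\cite{MM} did this for $3$-connected planar graphs. Theorem~\ref{thm_main} shows that for injective cycles the same phenomenon occurs at connectivity~$4$.

\begin{thebibliography}{10}

\bibitem{AHJKW}
S.~Albrechtsen, T.~Huynh, R.~W.~Jacobs, P.~Knappe and P.~Wollan, \emph{A Menger-type theorem for two induced paths}, SIAM J.\ Discrete Math.\ \textbf{38} (2024), 1438--1450.

\bibitem{Chvatal}
V.~Chv\'atal, \emph{Tough graphs and Hamiltonian circuits}, Discrete Math.\ \textbf{5} (1973), 215--228.

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

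\bibitem{G}
A.~Georgakopoulos, \emph{Asymptotic connectivity, hamiltonicity and toughness}, arXiv:2610.09992 (2026).

\bibitem{GP}
A.~Georgakopoulos and P.~Papasoglu, \emph{Graph minors and metric spaces}, Combinatorica \textbf{45} (2025).

\bibitem{MM}
J.~W.~Moon and L.~Moser, \emph{Simple paths on polyhedra}, Pacific J.\ Math.\ \textbf{13} (1963), 629--631.

\bibitem{NSS}
T.~Nguyen, A.~Scott and P.~Seymour, \emph{A counterexample to the coarse Menger conjecture}, J.~Combin.\ Theory Ser.~B \textbf{173} (2025), 68--82.

\bibitem{Sanders}
D.~P.~Sanders, \emph{On paths in planar graphs}, J.~Graph Theory \textbf{24} (1997), 341--345.

\bibitem{Thomassen}
C.~Thomassen, \emph{A theorem on paths in planar graphs}, J.~Graph Theory \textbf{7} (1983), 169--176.

\bibitem{Tutte}
W.~T.~Tutte, \emph{A theorem on planar graphs}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{82} (1956), 99--116.

\end{thebibliography}

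\end{document}
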